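# Arm–leg and elliptic extensions of the Dehaye–Han hook length formulas

Claude

*Autonomous unpublished manuscript*

**Abstract.** Dehaye and Han proved a multiset hook length formula for cores and deduced from it a modular trigonometric Nekrasov–Okounkov formula. We extend the first result to all partitions and refine it by arm and leg lengths. We lift the second to an elliptic $(q,t)$-identity, valid for every modulus $r$ and every $r$-core. This proves the elliptic conjecture of Walsh and Warnaar and evaluates their series in closed form. We also prove a converse: among all meromorphic weight functions, only the elliptic weight and its degenerations give series that are independent of the core.

## 1. Introduction

For a cell $s$ of a partition $\lambda$, write $a$, $l$ and $h=a+l+1$ for its arm, leg and hook length. Fix an integer $r\ge1$. Let $w(\lambda)$ be the number of cells with $r\mid h$, and let $\operatorname{core}(\lambda)$ be the $r$-core. Thus $|\lambda|=|\operatorname{core}(\lambda)|+r\,w(\lambda)$.

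### 1.1. Previously known results

Dehaye and Han [DH] prove two main theorems. Their Theorem 1 applies to an $r$-core and an arbitrary function $\tau$. It expresses $\prod_s\tau(h-r)\tau(h+r)/\tau(h)^2$ through a vector of $r$ numbers, the $V_r$-coding of the core. Their Theorem 2 is the resulting identity

$$
\sum_\lambda T^{|\lambda|}\prod_{s\in\lambda,\ r\mid h}\Bigl(1-\frac{\sin^2\beta z}{\sin^2hz}\Bigr)
=\exp\sum_{k\ge1}\Bigl(\frac{T^k}{k(1-T^k)}-\frac{rT^{rk}}{k(1-T^{rk})}\frac{\sin^2\beta kz}{\sin^2rkz}\Bigr).\tag{1}
$$

Following work of Pétréolle [P], Wahiche [Wah] found analogues of their Theorem 1 for the families of partitions attached to the classical affine root systems; see also [LW]. These concern special families of partitions and their (signed) hook lengths.

To describe the extensions of (1), put $\theta(x)=\prod_{n\ge0}(1-xp^n)(1-p^{n+1}/x)$ and

$$
\rho(a,l)=\frac{\theta(uq^{a+1}t^l)\,\theta(u^{-1}q^at^{l+1})}{\theta(q^{a+1}t^l)\,\theta(q^at^{l+1})}.
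$$

For an $r$-core $\omega$, define

$$
Z_{r,\omega}(T;q,t)=\sum_{\operatorname{core}(\lambda)=\omega}T^{w(\lambda)}\prod_{s\in\lambda,\ r\mid h}\rho(a,l),\tag{2}
$$

and write $Z_1=Z_{1,\emptyset}$. These series lie in $\mathbb Q(q,t,u)[[p,T]]$. For $|p|<1$, each coefficient of $T$ is also a meromorphic function of $q,t,u$. The series has been evaluated in the following cases.

| Case | Source |
|---|---|
| $p=0$, $q=t$ | Dehaye–Han [DH], formula (1) |
| $p=0$, $r=1$ | Rains–Warnaar [RW], Carlsson–Rodriguez Villegas [CRV] |
| $r=1$ | Waelder [Wae], conjectured in [LLZ]; see [RW, Appendix A] |
| $q=t$ | Walsh–Warnaar [WW, §8] |
| $p=0$, $r\ge3$ | Albion Ferlinc–Wen [AW] |

Walsh and Warnaar conjectured a product formula at $p=0$ for all $r$ [WW, Conjecture 8.1]. The proof in [AW] uses wreath Macdonald polynomials and excludes $r=2$. Walsh and Warnaar also conjectured that $Z_{r,\omega}$ is independent of $\omega$ for general $p$, and they proved this up to order $T^2$. That statement is still recorded as a conjecture in [AW].

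### 1.2. New results

Let $S=S(\lambda)=\{\lambda_i-i:i\ge1\}$. Its elements are *beads*, and the other integers are *gaps*. Define the *signed coding* of $\lambda$ by

$$\varepsilon(x)=\mathbf 1_S(x)-\mathbf 1_S(x+r).$$

For an $r$-core, $\varepsilon$ is the indicator function of $r$ integers $v_0>\dots>v_{r-1}$, and the numbers $v_i+\frac{r+1}2$ form the $V_r$-coding of [DH].

Throughout, put $q_k=q^{r-k}t^k$ for $0\le k\le r$. Define

$$
P(x)=q^x(q/t)^{\#\{b\in S:\ b\ge x\}},\qquad
R(x)=\frac{(1-q)(1-t)\,q^{r-1-k}t^k}{(1-q_k)(1-q_{k+1})}\sum_{j=1}^rP(x+j),
$$

where $k=k(x)$ is the number of beads strictly between $x$ and $x+r$. A bar denotes the substitution $(q,t)\mapsto(q^{-1},t^{-1})$.

**Theorem A.** *Write $\hat x=x+\frac{r+1}2$.*

*(i) The map $\lambda\mapsto\varepsilon$ is a bijection from all partitions onto the finitely supported functions that satisfy $\sum_x\varepsilon(x)\hat x=0$ and whose nonzero values on each class modulo $r$ read $+1,-1,\dots,+1$. Moreover,*

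$$|\lambda|=\frac1{2r}\sum_x\varepsilon(x)\hat x^2-\frac{r^2-1}{24}.$$

*(ii) For every partition $\lambda$,*

$$
1-(1-q^{-1})(1-t)\sum_{s\in\lambda}\bigl(q^{a+1}t^l+q^{-a}t^{-l-1}\bigr)=\sum_{x,y}\varepsilon(x)\varepsilon(y)R(x)\overline{R(y)}.\tag{3}
$$

*(iii) Let $n_d$ be the number of hooks of length $d$ in $\lambda$. For every map $\tau$ from $\mathbb Z$ to an abelian group,*

$$
\prod_{s\in\lambda}\frac{\tau(h-r)\tau(h+r)}{\tau(h)^2}
=\tau(0)^{n_r}\prod_{i=1}^{r-1}\frac{\tau(-i)^{n_{r-i}}}{\tau(i)^{n_{r-i}+r-i}}\prod_{x>y}\tau(x-y)^{\varepsilon(x)\varepsilon(y)}.\tag{4}
$$

For $r$-cores, (i) and (iii) are Theorem 1 of [DH]. Part (iii) is the specialization $q=t$ of (ii). Formula (3) determines the whole multiset of pairs $(a,l)$, and for an $r$-core of any size its right side has $r^2$ terms. The case $r=1$ of (3) is the known formula for the tangent character of the Hilbert scheme [N, Chapter 5].

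Our main result evaluates (2) in full. Define rational functions $\Phi_{r,n}$ by

$$
\sum_{k=0}^{r-1}\frac{\theta(uq_k)\,\theta(u^{-1}q_{k+1})}{\theta(q_k)\,\theta(q_{k+1})}=\sum_{n\ge0}\Phi_{r,n}(q,t,u)\,p^n .
$$

**Theorem B.** *For every $r\ge1$ and every $r$-core $\omega$,*

$$
Z_{r,\omega}(T;q,t)=\prod_{k=0}^{r-1}Z_1(T;q_k,q_{k+1}),\tag{5}
$$

*and*

$$
Z_{r,\omega}(T;q,t)=\exp\sum_{j,m\ge1}\sum_{n\ge0}\frac{T^{jm}p^{jn}}{j}\,\Phi_{r,mn}(q^j,t^j,u^j).\tag{6}
$$

In particular, both conjectures of Walsh and Warnaar stated above hold for all $r$.

In the spirit of [DH], one can ask which other weight functions behave in this way. Let $\tau\not\equiv0$ be meromorphic on $\mathbb C$. Let $Z^\tau_{r,\omega}$ be the series (2) with $\rho$ replaced by

$$\rho_\tau(a,l)=\tau\bigl((a+1)\xi-l\eta\bigr)\,\tau\bigl((l+1)\eta-a\xi\bigr).$$

Its coefficients are meromorphic functions of $(\xi,\eta)$.

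**Theorem C.** *The following are equivalent.*

*(a) For every $r$, the series $Z^\tau_{r,\omega}$ is independent of $\omega$.*

*(b) For infinitely many $r$, its coefficient of $T^2$ is independent of $\omega$.*

*(c) For some constants $C\neq0$, $c$, $v$ and $\mu\ne0$, one of the following holds:*

- *$\tau(x)=Ce^{cx}\,\mathsf s(x+v)/\mathsf s(x)$, where $\mathsf s(x)$ is a Weierstrass $\sigma$-function, $\sin\mu x$, or $x$;*
- *$\tau(x)=Ce^{cx}/\mathsf s(x)$, where $\mathsf s(x)$ is $\sin\mu x$ or $x$.*

### 1.3. Method and credit

The main step is a multiset formula for the arms and legs of the cells with $r\mid h$ (Lemma 1). It splits the sum (2) into finite pieces, each of which is one side of a theta function identity of Ruijsenaars [R]. Exchanging two runners of an abacus, and passing to cores with widely separated runners, are devices of Scopes [S] and Rouquier (see [CK]) from block theory.

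There is a geometric picture behind this. The coefficients of (2) are equivariant elliptic genera of cyclic quiver varieties, and changing the core corresponds to flops. For the invariance of elliptic genera under such modifications see [T, BL, Wae]. For wall-crossing at the level of the $\chi_y$-genus, which corresponds to $p=0$, see [OS, VW]. Theorem C is analogous to Totaro's characterization of the elliptic genus [T].

Our arguments use no geometry. The only deep input is Waelder's evaluation of $Z_1$, and it is needed only to pass from (5) to (6).

## 2. The abacus and the proof of Theorem A

We use the following standard facts [JK, §2.7].

- A set of integers that is bounded above and contains all sufficiently negative integers equals $S(\lambda)+c$ for a unique partition $\lambda$ and a unique integer $c$.
- The cells of $\lambda$ correspond to the pairs $(g,b)$ with $g$ a gap, $b$ a bead and $g<b$. Here $h=b-g$, while $a$ and $l$ count the gaps and the beads strictly between $g$ and $b$.
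- Call the residue classes modulo $r$ *runners*. The core is obtained by sliding all beads as far down their runners as possible.

The ratio $P(x+1)/P(x)$ equals $q$ if $x$ is a gap and $t$ if $x$ is a bead. Hence the cell $(g,b)$ satisfies

$$q^{a+1}t^l=P(b)/P(g),\qquad q^at^l=P(b)/P(g+1).\tag{7}$$

**Proof of (i).** For $\lambda=\emptyset$, the function $\varepsilon$ is the indicator of $\{-r,\dots,-1\}$. Then $\sum\varepsilon(x)\hat x=0$ and $\sum\varepsilon(x)\hat x^2=r(r^2-1)/12$.

Adding a cell moves a bead from some $x$ to $x+1$. This adds $\delta_{x+1}-\delta_x-\delta_{x+1-r}+\delta_{x-r}$ to $\varepsilon$. The first sum is unchanged and the second increases by $2r$, which proves both formulas.

The sign condition says exactly that $\sum_{j\ge0}\varepsilon(x+jr)$ is the indicator function of a set $S(\lambda)+c$. For such a set, $\sum\varepsilon(x)=r$ and so $\sum\varepsilon(x)\hat x=rc$. This proves bijectivity.

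**Proof of (ii).** Put $D=\sum_x\varepsilon(x)R(x)$ and $K=(1-q)(1-t)\sum_sq^at^l$. Formula (3) states that $1+K+\bar K=D\bar D$.

We first show that $D$ does not depend on $r$. Let $m(x)$ be the number of beads in $[x,x+r)$, and let $W(x)=P(x)+\dots+P(x+r-1)$. Since $P(x+r)=q_{m(x)}P(x)$,

$$P(x)=\frac{W(x)-W(x+1)}{1-q_{m(x)}}.$$

With $k=k(x)$, we have $m(x)=k+\mathbf 1_S(x)$ and $m(x+1)=k+\mathbf 1_S(x+r)$. Therefore

$$\frac1{1-q_{m(x+1)}}-\frac1{1-q_{m(x)}}=\varepsilon(x)\frac{(q-t)\,q^{r-1-k}t^k}{(1-q_k)(1-q_{k+1})}.$$

For large $M$, summation by parts now gives

$$\sum_{x=-M}^{M-1}P(x)-\frac{P(-M)}{1-t}+\frac{P(M)}{1-q}=\frac{q-t}{(1-q)(1-t)}\,D.$$

The left side does not involve $r$, so we may take $r=1$.

The support of $\varepsilon$ is then $x_0<\dots<x_{2d}$, with $\varepsilon(x_m)=(-1)^m$. We have $D=\sum_m(-1)^mC_m$, where $C_m=P(x_m+1)$. The cells are the pairs $(g,b)$ with

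$$x_{2i-2}<g\le x_{2i-1},\qquad x_{2j-1}<b\le x_{2j},\qquad 1\le i\le j\le d.$$

By (7) and telescoping,

$$K=\sum_{1\le i\le j\le d}\bigl(C_{2i-1}^{-1}-C_{2i-2}^{-1}\bigr)\bigl(C_{2j-1}-C_{2j}\bigr)=d+\sum_{m<n}(-1)^{m+n}\frac{C_n}{C_m}.$$

Hence $K+\bar K=2d+D\bar D-(2d+1)$, as required.

**Proof of (iii).** At $t=q$ we have $R(x)=q^{x+r}(1-q)/(1-q^r)$. Multiplying (3) by $\frac{(1-q^r)(1-q^{-r})}{(1-q)(1-q^{-1})}$ gives

$$\sum_{|d|<r}(r-|d|)q^d+(q^r-2+q^{-r})\sum_s(q^h+q^{-h})=\sum_{x,y}\varepsilon(x)\varepsilon(y)q^{x-y}.$$

Put $n_d=0$ for $d\le0$. For $d>0$, the coefficient of $q^d$ yields

$$n_{d+r}+n_{d-r}-2n_d=\sum_{x-y=d}\varepsilon(x)\varepsilon(y)-n_{r-d}-\max(r-d,0).$$

So $\tau(d)$ has the same exponent on both sides of (4). For $d\le0$, its exponent is $n_{d+r}$ on both sides. ∎

## 3. The exchange formula

In this section $r\ge2$. Put $\kappa=t/q$ and consider the multiset

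$$\mathcal A(\lambda)=\{q^{a+1}t^l:\ s\in\lambda,\ r\mid h\}.$$

Fix a residue $c$ modulo $r$. The *dominoes* are the pairwise disjoint sets $\{x,x+1\}$ with $x\equiv c\pmod r$. A domino is *empty*, *active* or *full* according as it contains $0$, $1$ or $2$ beads.

Given a partition, let $D_1<\dots<D_N$ be its active dominoes. Moving beads inside these dominoes produces a *class* of $2^N$ partitions $\lambda_I$, indexed by $I\subseteq\{1,\dots,N\}$. In $\lambda_I$, the bead of $D_i$ is in the upper position exactly when $i\in I$. Every partition lies in exactly one class.

The monomial $P(x)$ does not depend on $I$, unless $x$ is the upper position of an active domino. In particular, $x_i:=P(\min D_i)$ depends only on the class.

**Lemma 1.** *As multisets,*

$$\mathcal A(\lambda_I)=\mathcal A(\lambda_\emptyset)\ \sqcup\ \Bigl\{\frac{x_j}{x_i}: i<j,\ i\in I,\ j\notin I\Bigr\}\ \sqcup\ \Bigl\{\frac{x_j}{\kappa x_i}: i<j,\ i\notin I,\ j\in I\Bigr\}.$$

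*Proof.* By (7), $\mathcal A(\lambda_I)$ consists of the ratios $P(b)/P(g)$, where $g<b$ are a gap and a bead on the same runner. Runners that do not meet the dominoes contribute independently of $I$. In every other pair, $g$ and $b$ are both lower positions, or both upper positions, of two dominoes $D<D'$. Put $X=P(\min D')/P(\min D)$. The cases are as follows.

1. If neither domino is active, the contribution is independent of $I$.
2. If $D$ is full or $D'$ is empty, there is no pair.
3. If $D$ is active and $D'$ is full, there is exactly one pair. If it uses the lower positions, it contributes $X$. If it uses the upper positions, both lower positions are beads, so it contributes $tX/t=X$.
4. If $D$ is empty and $D'$ is active, there is exactly one pair. In the same way it contributes $X$ or $qX/q=X$.
5. If $D=D_i$ and $D'=D_j$, there is a pair only when exactly one of $i,j$ lies in $I$. If $i\in I$, it uses the lower positions and contributes $x_j/x_i$. If $j\in I$, it uses the upper positions and contributes $qx_j/(tx_i)$.

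Only the last case depends on $I$, and it contributes nothing when $I=\emptyset$. ∎

In particular,

$$w(\lambda_I)=w(\lambda_\emptyset)+|I|\,(N-|I|).\tag{8}$$

Call $\{\lambda_I:|I|=k\}$ a *layer* of the class. Two members of a layer differ by relocating finitely many beads within their runners, so they have the same core.

Let $f$ be any function on monomials satisfying

$$f(1/x)=f(x/\kappa),\tag{9}$$

and put $\operatorname{wt}(\lambda)=\prod_{x\in\mathcal A(\lambda)}f(x)$. Lemma 1 gives

$$
\sum_{|I|=k}\operatorname{wt}(\lambda_I)=\operatorname{wt}(\lambda_\emptyset)\,F_{N,k}(x_1,\dots,x_N),\qquad
F_{N,k}:=\sum_{|I|=k}\ \prod_{i\in I,\ j\notin I}f(x_j/x_i).\tag{10}
$$

Finally, let $\iota$ be the involution of $\mathbb Z$ that exchanges the two positions of every domino. It acts on partitions by $\iota\lambda_I=\lambda_{I^c}$. It commutes with $x\mapsto x-r$, hence with sliding beads down their runners. Thus

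$$\operatorname{core}(\iota\lambda)=\iota\operatorname{core}(\lambda),\qquad w(\iota\lambda)=w(\lambda).\tag{11}$$

## 4. Proof of Theorem B

Take

$$f(x)=\frac{\theta(ux)\,\theta(\kappa x/u)}{\theta(x)\,\theta(\kappa x)},$$

so that $\rho(a,l)=f(q^{a+1}t^l)$. The relations $\theta(px)=\theta(1/x)=-x^{-1}\theta(x)$ give (9) and $f(px)=f(x)$. It suffices to work with $0<|p|<1$ and generic $q,t,u$.

The next identity is due to Ruijsenaars [R]. We include a proof for completeness.

**Lemma 2.** *For this $f$ and independent variables $x_1,\dots,x_N$, we have $F_{N,k}=F_{N,N-k}$.*

*Proof.* Both sides equal $1$ if $k\in\{0,N\}$. Let $0<k<N$ and use induction on $N$.

The difference $G=F_{N,k}-F_{N,N-k}$ is symmetric, and it is invariant under each shift $x_i\mapsto px_i$. Up to these shifts, its only possible poles are simple poles along $x_i=x_j$ and $x_i=\kappa x_j$. A symmetric function cannot have a simple pole along $x_i=x_j$.

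Along $x_1=\kappa x_2$, only the terms with $1\in I$ and $2\notin I$ are singular, through the factor $f(x_2/x_1)$. In such a term, the other factors involving $x_1$ or $x_2$ are

$$\prod_{j\ge3,\ j\notin I}f(x_j/x_1)\prod_{i\ge3,\ i\in I}f(x_2/x_i).$$

By (9), at $x_1=\kappa x_2$ this equals $\prod_{j\ge3}f(x_2/x_j)$, independently of $I$. The residue of $G$ is therefore a multiple of

$$F_{N-2,k-1}(x_3,\dots,x_N)-F_{N-2,N-k-1}(x_3,\dots,x_N),$$

which vanishes by induction.

By symmetry, $G$ is holomorphic on the compact torus $(\mathbb C^*/p^{\mathbb Z})^N$, so it is constant. Inverting all the $x_i$ exchanges $F_{N,k}$ and $F_{N,N-k}$. Hence $G=-G$, and $G=0$. ∎

**Proposition 3.** *The series $Z_{r,\omega}$ does not depend on $\omega$.*

*Proof.* We may assume $r\ge2$. Fix a residue $c$. The partitions with core $\omega$ form a disjoint union of layers. By (11), $\iota$ maps these bijectively to the layers with core $\iota\omega$, and it preserves $w$. It sends layer $k$ of a class to layer $N-k$ of the same class.

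By (10) and Lemma 2, these two layers have the same total weight. The specialization of Lemma 2 is legitimate: for $i\ne j$, the monomials $x_j/x_i$ and $\kappa x_j/x_i$ have nonzero total degree, so no denominator vanishes identically. Hence $Z_{r,\omega}=Z_{r,\iota\omega}$.

If $\omega\ne\emptyset$, choose a gap $x$ such that $x+1$ is a bead, and take $c\equiv x$. Then $\omega=\lambda_I$ with $I\ne\emptyset$. Since $w(\omega)=0$, formula (8) forces $I=\{1,\dots,N\}$. Thus $|\iota\omega|=|\omega|-N<|\omega|$. By induction on $|\omega|$, we get $Z_{r,\omega}=Z_{r,\emptyset}$. ∎

*Example.* Take $r=3$ and $\lambda_\emptyset=(3,1,1)$. The layer $\{(4,1,1),(3,2,1),(3,1,1,1)\}$ has empty core. The layer $\{(4,2,1),(4,1,1,1),(3,2,1,1)\}$ has core $(1)$. The equality of their weights reads

$$\rho(3,2)\rho(2,0)+\rho(1,1)^2+\rho(2,3)\rho(0,2)=\rho(3,2)\rho(1,1)+\rho(2,0)\rho(0,2)+\rho(2,3)\rho(1,1).$$

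It does not hold term by term.

**Proof of (5).** Fix $L\ge1$. By Proposition 3 we may choose the core. Take the one whose highest beads on the $r$ runners are

$$v_k=-1-k+rL(r-1-2k),\qquad 0\le k\le r-1.$$

It exists by Theorem A(i), and $v_k-v_{k+1}=2rL+1$. Call the runner containing $v_k$ runner $k$.

Partitions $\lambda$ with this core correspond bijectively to $r$-tuples of partitions $(\nu^0,\dots,\nu^{r-1})$. The beads on runner $k$ are $v_k+r(\nu^k_i-i+1)$ for $i\ge1$. The cells of $\nu^k$ correspond to the pairs $(g,b)$ on runner $k$, and $w(\lambda)=\sum_k|\nu^k|$.

Suppose $w(\lambda)\le L$. On runner $j$, every position $\le v_j-rL$ is a bead and every position $>v_j+rL$ is a gap. So a pair $(g,b)$ on runner $k$ satisfies

$$v_k-rL<g<b\le v_k+rL.$$

In this interval, the $k$ runners $j<k$ contain only beads, and the $r-1-k$ runners $j>k$ contain only gaps.

Let the corresponding cell of $\nu^k$ have arm $a$ and leg $l$. Each of the other runners has $a+l+1$ positions between $g$ and $b$. The pair therefore contributes

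$$q^{a+1}t^l\,\bigl(q^{r-1-k}t^k\bigr)^{a+l+1}=q_k^{\,a+1}q_{k+1}^{\,l}$$

to $\mathcal A(\lambda)$. Since $q_{k+1}/q_k=\kappa$, the value of $f$ at this monomial is $\rho(a,l)$ with $(q,t)$ replaced by $(q_k,q_{k+1})$. Summing over the $\nu^k$ proves (5) modulo $T^{L+1}$. As $L$ is arbitrary, (5) follows. ∎

**Proof of (6).** We use the equivariant Dijkgraaf–Moore–Verlinde–Verlinde formula for $\mathbb C^2$, proved by Waelder [Wae, Theorem 12]. Its form as a sum over partitions is given in [RW, Appendix A]. With torus weights $(q,t^{-1})$, and after taking logarithms, it states that

$$\log Z_1(T;q,t)=\sum_{j,m\ge1}\sum_{n\ge0}\frac{T^{jm}p^{jn}}j\,\Phi_{1,mn}(q^j,t^j,u^j).$$

By definition, $\Phi_{r,n}(q,t,u)=\sum_{k=0}^{r-1}\Phi_{1,n}(q_k,q_{k+1},u)$. Substituting in (5) gives (6). ∎

### Specializations

At $p=0$ we have

$$\frac{(1-uq_k)(1-q_{k+1}/u)}{(1-q_k)(1-q_{k+1})}=1+\frac{(1-u)(q-t/u)}{q-t}\Bigl(\frac1{1-q_k}-\frac1{1-q_{k+1}}\Bigr).$$

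The sum over $k$ telescopes to

$$\Phi_{r,0}=r+\sum_{i=1}^r\frac{(1-u)\,q^it^{r-i}+(1-u^{-1})\,q^{r-i}t^i}{(1-q^r)(1-t^r)}.$$

Write $\langle x\rangle=\prod_{i,j\ge0,\ m\ge1}(1-xq^{ri}t^{rj}T^m)$. Then (6) becomes

$$Z_{r,\omega}\big|_{p=0}=\prod_{m\ge1}(1-T^m)^{-r}\ \prod_{i=1}^r\frac{\langle uq^it^{r-i}\rangle\,\langle u^{-1}q^{r-i}t^i\rangle}{\langle q^it^{r-i}\rangle\,\langle q^{r-i}t^i\rangle}.$$

This is [WW, Conjecture 8.1], now including $r=2$.

For general $p$, the generating function of $r$-cores gives

$$\sum_\lambda T^{|\lambda|}\prod_{s\in\lambda,\ r\mid h}\rho(a,l)=Z_{r,\emptyset}(T^r;q,t)\prod_{m\ge1}\frac{(1-T^{rm})^r}{1-T^m}.$$

Put $p=0$, $q=t=e^{2iz}$ and $u=e^{2i\beta z}$. Then $\rho=1-\sin^2\beta z/\sin^2hz$ and $\Phi_{r,0}=r(1-\sin^2\beta z/\sin^2rz)$, and we recover the Dehaye–Han identity (1).

## 5. Proof of Theorem C

The implication (a)⇒(b) is trivial.

**(c)⇒(a).** Multiplying $\tau$ by $Ce^{cx}$ multiplies $\rho_\tau$ by $C^2e^{c(\xi+\eta)}$, which only rescales $T$. Up to such a factor and a rescaling of $x$, the function $\sigma(x+v)/\sigma(x)$ equals $\theta(ue^x)/\theta(e^x)$ for suitable $p$ and $u$. For this function, $\rho_\tau=u\rho$ with $q=e^\xi$ and $t=e^{-\eta}$, so Proposition 3 applies.

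Up to factors $Ce^{cx}$, the other functions in (c) are limits of these, obtained by letting periods or $v$ tend to infinity. Each coefficient of $Z^\tau_{r,\omega}$ is a finite sum, so (a) passes to the limit.

**(b)⇒(c).** Put $\hbar=\xi+\eta$ and $f(x)=\tau(x)\tau(\hbar-x)$. Replace each monomial $q^it^j$ of Section 3 by the linear form $i\xi-j\eta$. Then $\rho_\tau(a,l)=f((a+1)\xi-l\eta)$. Relation (9) becomes $f(-x)=f(x+\hbar)$, which holds. So (10) is available.

### Step 1. A functional equation

We claim that for every $\hbar$, and for $x+y+z=0$,

$$
f(z)\bigl(f(-y)-f(-x)\bigr)+f(-z)\bigl(f(x)-f(y)\bigr)+f(y)f(-x)-f(x)f(-y)=0.\tag{12}
$$

This is the equation $F_{3,1}=F_{3,2}$ with consecutive differences $x$ and $y$. It has been studied in connection with integrable systems [BB]; we solve it directly for our $f$.

Let $r\ge2$ be as in (b), and let $0\le d\le r-2$. The set

$$\{n:n\le0\}\cup\{n:2\le n\le r-1-d\}$$

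is a translate of the bead set of an $r$-core $\omega$. Work in these translated coordinates, with dominoes $\{jr,jr+1\}$.

The quantity $N-2k$ of a layer is unchanged by sliding beads along runners, and it equals $1$ for $\omega$. By (8), a layer with core $\omega$ and $w=2$ is therefore of one of two kinds.

- It has $(N,k)=(1,0)$. By (10), it has the same weight as its image under $\iota$.
- It has $(N,k)=(3,1)$, and $\lambda_\emptyset$ is a core. There is exactly one such layer: $\lambda_\emptyset$ is obtained from $\omega$ by moving the bead at $1-r$ to $r$.

In the second case the active dominoes begin at $-r$, $0$ and $r$. Hence $x_2/x_1=qt^{r-1}$ and $x_3/x_2=q^{1+d}t^{r-1-d}$. Comparing the coefficients of $T^2$ for $\omega$ and $\iota\omega$ gives (12) with

$$x=\xi-(r-1)\eta,\qquad y=x+d\hbar.$$

Here $x$ and $\hbar$ are independent. Since $r$ is unbounded, (12) holds on each plane $y-x=d\hbar$, for $d=0,1,2,\dots$.

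Write $\tau$ as a quotient of entire functions and clear denominators in (12). We obtain an entire function of $(x,y,\hbar)$ that vanishes on infinitely many planes through the origin. Each homogeneous part of its Taylor series vanishes on these planes, and so is zero. This proves (12).

### Step 2. The case where $\tau$ is entire

Setting $z=0$ in (12) gives

$$\bigl(f(x)-f(-x)\bigr)\bigl(2f(0)-f(x)-f(-x)\bigr)=0.$$

So for each $\hbar$, either $f(x+\hbar)\equiv f(x)$ or $f(x+\hbar)\equiv2f(0)-f(x)$. In both cases $f(x+2\hbar)=f(x)$. With $\hbar=x+y$, this reads

$$\tau(3x+2y)\,\tau(-2x-y)=\tau(x)\,\tau(y).$$

Put $\psi=(\tau'/\tau)'$. Applying $\partial_x\partial_y\log$ gives $6\psi(3x+2y)+2\psi(-2x-y)=0$. The two arguments are independent, so $\psi=0$. Thus $\tau=Ce^{cx}$, which is (c) with $v=0$.

### Step 3. The poles of $\tau$

From now on, suppose that $\tau$ has a pole. Call $\hbar$ *generic* if $2\hbar$ lies outside the countable group generated by the zeros and poles of $\tau$.

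Let $\gamma$ be a pole of $\tau$ and let $\hbar$ be generic. At $z=\hbar-\gamma$, the function $f(z)$ has a pole of the same order, while $f(-z)$ is holomorphic. By (12), for all $x$ outside a countable set,

$$f(z)\bigl(f(x+z)-f(-x)\bigr)$$

is holomorphic at $z=\hbar-\gamma$. As $f'\not\equiv0$, the pole is simple, and

$$f(x+\hbar-\gamma)=f(-x)=f(x+\hbar).$$

So $\gamma$ is a period of $f$. That is,

$$\frac{\tau(x+\gamma)}{\tau(x)}=\frac{\tau(\hbar-x)}{\tau(\hbar-x-\gamma)}.$$

This holds for all generic $\hbar$, so both sides are constant.

Let $\Lambda$ be the group of all $\gamma$ for which $\tau(x+\gamma)/\tau(x)$ is constant. The set of poles is nonempty, contained in $\Lambda$, and invariant under $\Lambda$. It therefore equals $\Lambda$. In particular, $\Lambda$ is discrete.

If $\Lambda$ has rank $2$, then $\tau'/\tau$ is elliptic. Its residues sum to zero, so $\tau$ has exactly one zero $-v$ modulo $\Lambda$, and this zero is simple. Hence $\tau'/\tau=\zeta(x+v)-\zeta(x)+c$, where $\zeta=\sigma'/\sigma$. This gives $\tau=Ce^{cx}\sigma(x+v)/\sigma(x)$.

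### Step 4. The case where $\Lambda$ has rank at most $1$

If $\Lambda=0$, put $\mathsf s(x)=x$ and $U=x$. If $\Lambda=(\pi/\mu)\mathbb Z$, put $\mathsf s(x)=\sin\mu x$ and $U=e^{2i\mu x}$.

Fix a generic $\hbar$. Then $f$ is $\Lambda$-periodic, and its poles are simple and form the set $\Lambda\cup(\hbar+\Lambda)$. Write $f(x)=A/x+B+O(x)$ and

$$f=B+f_++f_-,$$

with $f_+$ even and $f_-$ odd. The function $f_+$ vanishes at $0$ and has a pole at $\hbar$. So $X=1/f_+$ is even, has a pole at $0$, and vanishes at $\hbar$.

Equation (12) says that the determinant with rows $(1,f_+,f_-)$, evaluated at $x,y,z$, vanishes. Letting $z\to0$ gives $2f_+f_-=Af_+'$. Therefore

$$\frac{f_-}{f_+}=-\frac A2X',\qquad f=B+\frac{1-\frac A2X'}{X}.\tag{13}$$

Dividing each row by $f_+$ shows that the determinant with rows $(1,X,X')$ also vanishes. At the points $x-\delta$, $-x-\delta$, $2\delta$, this says

$$X(2\delta)\bigl(X'(x+\delta)+X'(x-\delta)\bigr)+X'(2\delta)\bigl(X(x+\delta)-X(x-\delta)\bigr)=\partial_x\bigl(X(x+\delta)X(x-\delta)\bigr).$$

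Suppose $X\sim\alpha x^{-n}$ at $0$. The coefficient of $(2\delta)^{-n}$ on the left is $(2-n)\alpha X'(x)$, so $n=2$. Write $X=\alpha Y+\alpha_0$ with $Y=x^{-2}+O(x^2)$. The constant term in $\delta$ gives $Y'''=12YY'$. Integrating,

$$Y'^2=4Y^3-g_2Y-g_3$$

for some constants $g_2,g_3$. So $Y$ is a Weierstrass $\wp$-function or one of its trigonometric or rational degenerations.

The function $X$ is $\Lambda$-periodic. Conversely, if $\gamma$ is a period of $X$, then by (13) both $\gamma$ and $-\gamma$ are poles of $f$. Genericity of $\hbar$ then forces $\gamma\in\Lambda$. So the period group of $X$ is exactly $\Lambda$, and

$$X=\alpha_1\,\mathsf s(x)^{-2}+\alpha_2,\qquad\alpha_1\ne0.$$

Since $X(\hbar)=0$, we have $\alpha_2\ne0$.

By (13), $f$ is a rational function of $U$. It is finite at $U=\infty$, and in the trigonometric case also at $U=0$. It thus has exactly two simple poles, and so at most two zeros modulo $\Lambda$. Each zero $x_0$ of $\tau$ gives zeros $x_0$ and $\hbar-x_0$ of $f$, with no cancellation because $\hbar$ is generic. So $\tau$ has at most one zero modulo $\Lambda$, counted with multiplicity. Therefore

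$$\tau=e^{\varphi}\tau_0,\qquad \tau_0=\frac{\mathsf s(x+v)}{\mathsf s(x)}\ \text{ or }\ \frac1{\mathsf s(x)},$$

with $\varphi$ entire.

The product $\tau_0(x)\tau_0(\hbar-x)$ is rational in $U$, and hence so is $e^{\varphi(x)+\varphi(\hbar-x)}$. The latter has no zeros or poles for $x\in\mathbb C$, so it is a constant multiple of a power of $U$. It is invariant under $x\mapsto\hbar-x$, so it is constant.

Thus $\varphi'(x)=\varphi'(\hbar-x)$ for all generic $\hbar$. It follows that $\varphi'$ is constant, which proves (c). ∎
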